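\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\red}{\Xi^{\mathrm{red}}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
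\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gelfand--Tsetlin-free modules]{Gelfand--Tsetlin-free modules over quantized Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $A$ be the quantized Coulomb branch of a complex reductive group and a representation, and let $R$ be its Gelfand--Tsetlin subalgebra. For every group, every representation and all masses, we classify the $A$-modules which are free of rank $1$ over $R$. They are parametrized by a Weyl-invariant polarization of an explicit multiset of affine functions, together with a point of an explicit diagonalizable group. For $\gl_n$ with a regular central character this gives exactly $4^{n-1}$ families, each parametrized by $(\C^\times)^{n-1}$. We determine which of the modules are simple when the group is a torus or comes from a quiver whose graph is a tree. We also extend Block's correspondence to all quantized Coulomb branches: simple modules which are torsion-free of finite rank over $R$ correspond to simple Weyl-equivariant difference modules. Under a non-resonance condition we decide which of these are finitely generated over $R$.
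\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A module over a noncommutative algebra is often best understood through its restriction to a large commutative subalgebra. For $U(\gl_n)$ the classical choice is the Gelfand--Tsetlin subalgebra, and there is an extensive theory of the modules on which it acts locally finitely. Much less is known about the modules on which it acts freely.

The quantized Coulomb branches of Braverman, Finkelberg and Nakajima \cite{BFN18} are a natural setting for such questions. To a connected reductive group $G$, a representation $N$ and a choice of masses they attach an algebra $A$ containing a polynomial subalgebra $R$, again called the Gelfand--Tsetlin subalgebra. For $G=\C^\times$ one obtains the classical generalized Weyl algebras. Other choices give the central quotients of $U(\gl_n)$ and of the finite $W$-algebras of type $A$, and truncated shifted Yangians \cite{BFN19,WWY20}. The modules which are locally finite over $R$ have been studied in this generality in \cite{Ha20,We19}.

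Classifications of free modules begin with Nilsson \cite{Ni15,Ni16}, who found the modules over simple Lie algebras that are free of rank $1$ over the enveloping algebra of a Cartan subalgebra; see \cite{Me24} for finitely generated modules. Lopes and Nilsson \cite{LN25} showed that the rank $1$ free modules over a generalized Weyl algebra correspond to the divisors of its defining element. Over a principal ideal domain they also gave a simplicity criterion and constructed simple free modules of every finite rank. For $\fsl_2$ and the first Weyl algebra, Block's theorem \cite{Bl81} matches the simple torsion-free modules with irreducible difference equations, and explicit descriptions have recently been obtained in rank $1$ and for several classes of higher rank \cite{GKM26,GNZ26,MX26}. Modules of finite rank over quantized Kleinian singularities of type $D$ are studied in \cite{GHN26}.

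In all of these works the commutative subalgebra either comes from a Cartan subalgebra or has Krull dimension one. For a general Coulomb branch, some free modules of rank $1$ are known: the polynomial representation \cite{Ha20,We19}, and the modules attached to Neumann boundary conditions by Bullimore, Dimofte, Gaiotto and Hilburn \cite{BDGH16}. We know of no classification for a nonabelian group of rank at least two, even in the case of $U(\gl_3)$. The difficulty is that the elements of $A$ are then sums of shift operators whose coefficients have poles along affine root hyperplanes, and these poles must cancel in any free module.

In this paper we solve the classification problem in rank $1$, with no restriction on $G$, $N$ or the masses (Theorem~\ref{T:main}). We split the weights of $N$ into affine functions with primitive linear part, as in Gauss's multiplication formula. A module is then determined by a Weyl-invariant choice of signs for these functions and by a character of the cocharacter lattice. Every such choice of signs occurs, whether or not it comes from a representation of $G$, so the list is in general longer than the list of Neumann boundary conditions.

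We also prove a criterion for simplicity (Theorem~\ref{T:simple}). It is necessary and sufficient for tori and for tree quivers, and hence for $U(\gl_n)$; for other groups it leaves some cases undecided. In higher rank we obtain a classification in the sense of Block, that is, in terms of irreducible difference equations (Theorems~\ref{T:block} and~\ref{T:finite}).

\subsection*{Structure of the paper}
Section~\ref{S:general} recalls the realization of $A$ by difference operators and derives from it a set of local generators which is valid for all masses. Section~\ref{S:rank1} contains the classification in rank $1$, and Section~\ref{S:simple} deals with simplicity. In Section~\ref{S:examples} we work out the results for quivers, for $\gl_n$ and for two further cases. Section~\ref{S:higher} treats torsion-free modules of arbitrary finite rank.

\subsection*{Conventions and notation}
The base field is $\C$ and modules are left modules. We write $f\doteq g$ if $f$ is a nonzero scalar multiple of $g$. Multisets are finite. Their unions add multiplicities, and their differences subtract multiplicities, with negative values replaced by $0$. We put
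\[\HH=\{-\tfrac12,-\tfrac32,-\tfrac52,\ldots\}.\]

\section{Modules over quantized Coulomb branches}\label{S:general}

\subsection{Generalities on Coulomb branches}

Let $G$ be a connected reductive group, with maximal torus $T$, cocharacter lattice $\Lambda$ and Weyl group $W$. Put
\[\ft=\Lambda\otimes\C,\qquad S=\C[\ft],\qquad R=S^W,\qquad K=\operatorname{Frac}S.\]
Characters of $T$ are regarded as linear functions on $\ft$. For a prime divisor $D\subset\ft$ we write $S_D$ for the local ring and $\pi_D$ for a uniformizer. The group $\Wh=\Lambda\rtimes W$ acts on $\ft$ and on $K$. Translation by $\lambda$ is denoted by $u^\lambda$, so $(u^\lambda f)(x)=f(x-\lambda)$. The skew group ring $K\rtimes\Lambda$ consists of the finite sums $\sum a_\lambda u^\lambda$ with $a_\lambda\in K$, and $W$ acts on it by conjugation.

Fix a finite-dimensional representation $N=\bigoplus_i N_i$ of $G$ and \emph{masses} $m_i\in\C$. Let $\Xi$ be the multiset of affine functions $\chi+m_i$, where $\chi$ runs through the nonzero weights of $N_i$. It is $W$-stable.

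For an affine function $\xi$ whose linear part $\dot\xi$ is a character of $T$, and for a multiset $X$ of such functions, set
\[[\xi]_\lambda=\prod_{0\le j<-\dot\xi(\lambda)}(\xi+j+\tfrac12),\qquad [X]_\lambda=\prod_{\xi\in X}[\xi]_\lambda\qquad(\lambda\in\Lambda),\]
where $j$ runs through integers. Directly from the definition,
\begin{equation}\label{E:vanish}
[\xi]_\lambda(x)=0\iff \xi(x)\in\HH\ \text{ and }\ \xi(x-\lambda)\notin\HH .
\end{equation}
We put $e_\lambda=[\Xi]_\lambda$ and $r^\lambda=e_\lambda u^\lambda$.

A \emph{wall} is a hyperplane $H=\{\alpha=k\}$, where $\alpha$ is a root and $k\in\Z$. For each wall we fix such a presentation with $k\ge0$. We write $\beta_H=k-\alpha$, and $s_H\in\Wh$ for the reflection $x\mapsto x+\beta_H(x)\alpha^\vee$. The subscript is dropped when $H$ is understood. For $x\in H$ we have $x-s\lambda=s_\alpha(x-\lambda)$, so
\begin{equation}\label{E:onwall}
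u^{s\lambda}f=u^\lambda f\quad\text{on $H$, for every $W$-invariant function $f$.}
\end{equation}

Let $A$ be the quantized Coulomb branch of \cite{BFN18} attached to these data. The loop parameter is specialized to a nonzero number, normalized so that the shift operators are the $u^\lambda$ above. We also use the algebra $\bA$ in which each $m_i$ is replaced by $m_i+\mu$, with $\mu$ a central indeterminate. Thus $A=\bA/\mu\bA$. The corresponding deformations of $\Xi$, $e_\lambda$ and $r^\lambda$ are written $\Xi_\mu$, $\be_\lambda$ and $\br^\lambda$. The following known facts are all that we need from the geometric construction.

\begin{thm}[{\cite[\S\S4--5]{BFN18}, \cite{KK86}}]\label{T:BFN}
The algebra $\bA$ is a subalgebra of $(K(\mu)\rtimes\Lambda)^W$ containing $R[\mu]$, and $\bB=S\bA$ is a free left $S[\mu]$-module. Let $\fp$ be a prime of height one in $S[\mu]$.
\begin{enumerate}[label=(\alph*)]
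\item If $\fp$ is not of the form $(\beta_H)$, then $\bB_\fp=\bigoplus_\lambda S[\mu]_\fp\,\br^\lambda$.
\item If $\fp=(\beta_H)$, then $\bB_\fp$ consists of the sums $\sum a_\lambda u^\lambda$ such that $\beta a_\lambda$ and $a_\lambda+a_{s\lambda}$ belong to $S[\mu]_\fp$ for all $\lambda$.
\end{enumerate}
\end{thm}

Here $\bB$ is the torus-equivariant homology of the variety of triples, and (a) is localization to the Coulomb branch of $T$. The embedding of $\bB$ into its analogue for $N=0$ becomes bijective after inverting the factors of the $\be_\lambda$. These factors involve $\mu$, so they are units at $(\beta_H)$. Hence (b) is the usual description of the equivariant homology of the affine Grassmannian. The use of an auxiliary mass to separate the two kinds of hyperplanes is due to Teleman \cite{Te21}.

\subsection{Local generators}

At $\mu=0$ a factor of $e_\lambda$ may vanish on a wall. To include this case we rewrite (b) in a form that can be specialized. The result is a description by residues of the kind introduced in \cite{GKV97}; compare \cite{Kl25}.

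\begin{lemma}\label{L:rho}
Let $H$ be a wall and let $\lambda\in\Lambda$ satisfy $\beta(\lambda)>0$. There is $\brho=\brho_{H,\lambda}\in S[\mu]$ such that $\be_{s\lambda}\equiv\brho\,\be_\lambda\pmod\beta$.
\end{lemma}

\begin{proof}
Put $l=\beta(\lambda)$, so that $s\lambda=\lambda+l\alpha^\vee$. An element $\xi\in\Xi_\mu$ with $\dot\xi(\alpha^\vee)=0$ contributes equally to $\be_\lambda$ and $\be_{s\lambda}$. The other elements form pairs $\xi$, $\xi'=s_\alpha\xi$ with $d=\dot\xi(\alpha^\vee)>0$, and $\xi'\equiv\xi-dk\pmod\beta$.

Put $n=-\dot\xi(\lambda)$. Modulo $\beta$, the polynomial $[\xi]_\lambda[\xi']_\lambda$ is the product of the functions $\xi+j+\frac12$ over the two intervals $[0,n)$ and $[-dk,n-dl)$. For $[\xi]_{s\lambda}[\xi']_{s\lambda}$ the intervals are $[0,n-dl)$ and $[-dk,n)$. The multiplicity of $j$ in the second product minus its multiplicity in the first is
\[(1_{j\ge-dk}-1_{j\ge0})(1_{j<n}-1_{j<n-dl}).\]
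This is nonnegative because $k,l\ge0$.
\end{proof}

Fix such polynomials, let $\rho=\rho_{H,\lambda}\in S$ be the value of $\brho$ at $\mu=0$, and put
\[\partial_{H,\lambda}=\beta^{-1}(r^{s\lambda}-\rho\,r^\lambda)\qquad(\beta(\lambda)>0).\]

\begin{prop}\label{P:local}
Setting $\mu=0$ embeds $A$ in $(K\rtimes\Lambda)^W$. The $S$-module $B=SA$ contains all the $r^\lambda$ and all the $\partial_{H,\lambda}$. For a prime divisor $D$, the $S_D$-module $S_DB$ is spanned by the $r^\lambda$ if $D$ is not a wall, and by the $r^\lambda$ and the $\partial_{D,\lambda}$ if $D$ is a wall.
\end{prop}

\begin{proof}
Being free, $\bB$ is the intersection of its localizations at primes of height one. The $\be_\lambda$ are units at each $(\beta_H)$. By Theorem~\ref{T:BFN} and Lemma~\ref{L:rho}, it follows that $\sum f_\lambda\br^\lambda\in\bB$ if and only if
\begin{enumerate}[label=(\roman*)]
\item each $f_\lambda$ has at most simple poles, all of them along walls;
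\item for each wall $H$, the function $f_\lambda$ is regular along $H$ if $\beta(\lambda)=0$, and $f_\lambda+\brho f_{s\lambda}$ is regular along $H$ if $\beta(\lambda)>0$.
\end{enumerate}
By (i) we may set $\mu=0$. Suppose that $a\in\bA$ specializes to $0$. Then all its coefficients $f_\lambda$ are divisible by $\mu$, and $a/\mu$ again satisfies (i) and (ii). Averaging over $W$ shows that $\bB^W=\bA$, so $a\in\mu\bA$. This gives the embedding.

The elements $\br^\lambda$ and $\beta^{-1}(\br^{s\lambda}-\brho\,\br^\lambda)$ satisfy (i) and (ii), so their specializations lie in $B$. Finally, every element of $B$ satisfies the specialized conditions, and for each wall $H$ we have
\[\sum_\lambda f_\lambda r^\lambda=\sum_{\beta(\lambda)=0}f_\lambda r^\lambda+\sum_{\beta(\lambda)>0}\big((f_\lambda+\rho f_{s\lambda})r^\lambda+\beta f_{s\lambda}\,\partial_{H,\lambda}\big).\]
This proves the last assertion.
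\end{proof}

\subsection{Torsion-free modules}

An $A$-module $M$ is \emph{torsion-free of rank $d$} if it has no $R$-torsion and $\dim_K(K\otimes_RM)=d$.

\begin{defi}
A \emph{difference module} is a finite-dimensional $K$-vector space $E$ with a semilinear action of $\Wh$.
\end{defi}

The ring $K\rtimes\Lambda$ acts on $E$, so $A$ acts on $E^W$.

\begin{lemma}\label{L:loc}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every torsion-free $A$-module $M$ of finite rank embeds in $E^W$ for a difference module $E$ with $KM=E$, and $E$ is unique up to isomorphism. If $M$ is simple, so is $E$. If $E$ is simple, every nonzero $A$-submodule of $E^W$ spans $E$.
\item If $M$ is an $A$-submodule of $E^W$, then $(SM)^W=M$, $BM=SM$ and $r^\lambda SM\subseteq SM$ for all $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K=(K\rtimes\Lambda)^W$. Since $r^\lambda\in SA$, we have $KA=K\rtimes\Lambda$, and averaging gives $K^WA=\mathcal K$. Thus $\mathcal K$ is the left ring of fractions of $A$ with respect to $R\setminus\{0\}$.

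Next, $\mathcal K\simeq\epsilon(K\rtimes\Wh)\epsilon$, where $\epsilon$ is the symmetrizing idempotent of $W$. This idempotent generates the unit ideal of the simple ring $K\rtimes W=\End_{K^W}(K)$. So $E\mapsto E^W$ is an equivalence from $K\rtimes\Wh$-modules to $\mathcal K$-modules, and $E=K\otimes_{K^W}E^W$. Part (a) now follows from the standard properties of Ore localization.

In (b), the first equality follows by averaging and the second from $B=SA$. The inclusion follows from the second equality, since $r^\lambda S=Sr^\lambda$.
\end{proof}

\section{The free modules of rank one}\label{S:rank1}

\subsection{Cocycles}

A \emph{cocycle} is a family $c=(c_\lambda)_{\lambda\in\Lambda}$ in $K^\times$ with $c_{\lambda+\lambda'}=c_\lambda\,u^\lambda(c_{\lambda'})$. It is \emph{equivariant} if $w(c_\lambda)=c_{w\lambda}$ for all $w\in W$. An equivariant cocycle defines a difference module $Kv$, in which $wv=v$ and $u^\lambda v=c_\lambda v$. We always write $p_\lambda=c_\lambda e_\lambda$, so that $r^\lambda v=p_\lambda v$.

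\begin{defi}
An equivariant cocycle is \emph{admissible} if all the $p_\lambda$ are polynomials and
\begin{equation}\label{E:adm}
p_{s\lambda}\equiv\rho_{H,\lambda}\,p_\lambda\pmod{\beta_H}
\end{equation}
for every wall $H$ and every $\lambda$ with $\beta_H(\lambda)>0$.
\end{defi}

\begin{prop}\label{P:cocycle}
The assignment $c\mapsto Rv$ is a bijection from admissible cocycles to isomorphism classes of $A$-modules which are free of rank $1$ over $R$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:loc}, every such module has the form $Rv\subset Kv$ for an equivariant cocycle $c$. Its generator is unique up to a scalar, so $c$ is a complete isomorphism invariant.

The subspace $Rv$ is $A$-stable if and only if $B(Rv)\subseteq Sv$. As $S=\bigcap_DS_D$, Proposition~\ref{P:local} shows that it is enough to test this on the $r^\lambda$ and the $\partial_{H,\lambda}$. For $f\in R$ we have
\[r^\lambda(fv)=p_\lambda u^\lambda(f)\,v,\qquad \partial_{H,\lambda}(fv)=\beta^{-1}\big(p_{s\lambda}u^{s\lambda}(f)-\rho\,p_\lambda u^\lambda(f)\big)v.\]
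Taking $f=1$ shows that admissibility is necessary. By \eqref{E:onwall} it is sufficient.
\end{proof}

\subsection{Polarizations}

A character $\nu$ of $T$ is \emph{primitive} if $\nu(\Lambda)=\Z$. Let $\X$ be the set of affine functions on $\ft$ with primitive linear part.

\begin{defi}
Let $\xi\in\Xi$, and suppose that $\dot\xi$ is $h$ times a primitive character, with $h\ge1$. Replace $\xi$ by the $h$ functions
\[\frac{\xi+i}{h}\in\X,\qquad i=-\tfrac{h-1}2,\ -\tfrac{h-3}2,\ \ldots,\ \tfrac{h-1}2.\]
Doing this for all $\xi\in\Xi$ gives the \emph{reduced multiset} $\red$. A \emph{polarization} is a $W$-stable multiset $P$ in $\X$ such that
\begin{equation}\label{E:pol}
P\cup(-P)=\red\cup(-\red).
\end{equation}
\end{defi}

There are finitely many polarizations. Sorting the factors of $[\xi]_\lambda$ by the class of $j$ modulo $h$ shows that $e_\lambda\doteq[\red]_\lambda$. Moreover, the functional equation of Euler's gamma function gives
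\begin{equation}\label{E:gamma}
\frac{u^\lambda\Gamma(\eta+\frac12)}{\Gamma(\eta+\frac12)}=\pm\frac{[\eta]_\lambda}{[-\eta]_\lambda}\qquad(\eta\in\X).
\end{equation}

Let $P$ be any multiset satisfying \eqref{E:pol}, and put $Q=\red\setminus P$. The difference of the multiplicity functions of $\red$ and $P$ is odd under $\eta\mapsto-\eta$. Therefore $P=(\red\setminus Q)\cup(-Q)$. Define
\[g_P=\prod_{\eta\in Q}\Gamma(\eta+\tfrac12)^{-1},\qquad c^P_\lambda=\frac{u^\lambda(g_P)}{g_P}.\]
By \eqref{E:gamma}, $c^P$ is a cocycle and
\begin{equation}\label{E:cP}
c^P_\lambda e_\lambda\doteq[P]_\lambda.
\end{equation}

For $G=\C^\times$ the next lemma is the parametrization by divisors in \cite{LN25}. The proof applies that factorization separately in each primitive direction, as one does in the Ore--Sato theorem \cite{Sa90}.

\begin{lemma}\label{L:divisors}
Let $c$ be a cocycle for which all the $p_\lambda$ are polynomials. There are a unique multiset $P$ satisfying \eqref{E:pol} and a unique $z\in\Hom(\Lambda,\C^\times)$ such that $c_\lambda=z(\lambda)c^P_\lambda$. If $c$ is equivariant, then $P$ and $z$ are $W$-invariant.
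\end{lemma}

\begin{proof}
From $c_\lambda u^\lambda(c_{-\lambda})=1$ we get
\begin{equation}\label{E:factor}
p_\lambda\,u^\lambda(p_{-\lambda})=e_\lambda\,u^\lambda(e_{-\lambda})\doteq[\red\cup(-\red)]_\lambda,
\end{equation}
where we used $u^\lambda([\eta]_{-\lambda})=\pm[-\eta]_\lambda$. In particular, every zero or pole of $c_\lambda$ is a level set of a primitive character.

For each primitive $\nu$ choose $\lambda_\nu\in\Lambda$ with $\nu(\lambda_\nu)=-1$, in such a way that $\lambda_{-\nu}=-\lambda_\nu$. Define the elements of $P$ with linear part $\nu$ to be those $\eta$ for which $\eta+\frac12$ divides $p_{\lambda_\nu}$, counted with multiplicity. If $\dot\eta=-\nu$, then $u^{\lambda_\nu}(\eta+\frac12)=-(-\eta+\frac12)$. So comparing the factors of \eqref{E:factor} that are functions of $\nu$, for $\lambda=\lambda_\nu$, gives \eqref{E:pol}.

Put $z=c/c^P$, and let $\Delta_\lambda$ be the part of the divisor of $z_\lambda$ supported on level sets of $\nu$. By \eqref{E:cP} and the definition of $P$, we have $\Delta_{\lambda_\nu}=0$. The identity
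\[z_\lambda\,u^\lambda(z_{\lambda_\nu})=z_{\lambda_\nu}\,u^{\lambda_\nu}(z_\lambda)\]
then shows that $\Delta_\lambda$ is invariant under translation by $\lambda_\nu$. Having finitely many components, it is zero. This holds for all $\nu$, so $z_\lambda$ is constant and $z$ is a character.

By \eqref{E:cP}, any $P$ with the required property is recovered by the rule above. This proves uniqueness, and uniqueness implies the last assertion.
\end{proof}

The conditions on the walls turn out to exclude no polarization.

\begin{lemma}\label{L:exist}
If $P$ is a polarization, then $c^P$ is admissible.
\end{lemma}

\begin{proof}
The function $g_P$ is $W$-invariant, so $c^P$ is equivariant. By \eqref{E:cP} it remains to check \eqref{E:adm}, which we do by deforming the masses.

Form the reduced multiset $\red_\mu$ of $\Xi_\mu$. Its elements have the form $\eta+\mu/h$ with $\eta\in\red$, and each of its $W$-orbits specializes bijectively to a $W$-orbit in $\red$. Hence $Q$ lifts to a $W$-stable submultiset $Q_\mu$ of $\red_\mu$. The function
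\[g=\prod_{\eta\in Q_\mu}\Gamma(\eta+\tfrac12)^{-1}\]
is entire on $\ft\times\C$ and $W$-invariant. Each $\eta\in Q_\mu$ depends on $\mu$, so $g$ does not vanish identically on $H\times\C$ for any wall $H$.

By \eqref{E:gamma}, the function $\bp_\lambda=\be_\lambda u^\lambda(g)/g$ is a scalar multiple of $[(\red_\mu\setminus Q_\mu)\cup(-Q_\mu)]_\lambda$. It is therefore a polynomial, and its value at $\mu=0$ is $c^P_\lambda e_\lambda$. If $\beta(\lambda)>0$, then \eqref{E:onwall} and Lemma~\ref{L:rho} give
\[g\,\bp_{s\lambda}=\be_{s\lambda}\,u^{s\lambda}(g)=\brho\,\be_\lambda\,u^\lambda(g)=g\,\brho\,\bp_\lambda\qquad\text{on }H\times\C.\]
Cancelling $g$ and then setting $\mu=0$ gives \eqref{E:adm}.
\end{proof}

\subsection{The modules $V_{P,z}$}

Define
\[Z=\{z\in\Hom(\Lambda,\C^\times)^W\mid z(\alpha^\vee)=1\text{ for every root $\alpha$ with }\alpha/2\notin\red\}.\]
If $\red$ contains no function $\alpha/2$, then $Z=\Hom(\pi_1(G),\C^\times)$ is the centre of the Langlands dual group.

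\begin{defi}
For a polarization $P$ and $z\in Z$, let $V_{P,z}$ be the space $R$ with the action
\[\Big(\sum_\lambda a_\lambda u^\lambda\Big)\cdot f=\sum_\lambda z(\lambda)\,a_\lambda\,c^P_\lambda\,u^\lambda(f).\]
\end{defi}

\begin{thm}\label{T:main}
Let $G$, $N$ and the masses be arbitrary. Each $V_{P,z}$ is an $A$-module, and every $A$-module which is free of rank $1$ over $R$ is isomorphic to $V_{P,z}$ for exactly one polarization $P$ and exactly one $z\in Z$.
\end{thm}

\begin{proof}
Let $P$ be a polarization and $z$ a $W$-invariant character of $\Lambda$. By Proposition~\ref{P:cocycle} and Lemma~\ref{L:divisors}, we must show that $zc^P$ is admissible if and only if $z\in Z$. Write $p_\lambda=c^P_\lambda e_\lambda$. These polynomials satisfy \eqref{E:adm} by Lemma~\ref{L:exist}.

Invariance of $z$ under $s_\alpha$ means that
\begin{equation}\label{E:zinv}
z(\alpha^\vee)^{\alpha(\lambda)}=1\qquad\text{for all }\lambda\in\Lambda.
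\end{equation}
For the wall $H=\{\alpha=k\}$ it follows that $z(s\lambda)=z(\alpha^\vee)^kz(\lambda)$. So $zc^P$ is admissible if and only if
\begin{equation}\label{E:zcond}
\big(z(\alpha^\vee)^k-1\big)\,p_{s\lambda}\equiv0\pmod\beta
\end{equation}
for all walls and all $\lambda$ with $\beta(\lambda)>0$. This is automatic when $z(\alpha^\vee)=1$.

Suppose that $z(\alpha^\vee)\ne1$. By \eqref{E:zinv}, $z(\alpha^\vee)=-1$ and $\nu=\alpha/2$ is a character. It is primitive because $\nu(\alpha^\vee)=1$. We show that \eqref{E:zcond} holds for all walls parallel to $\ker\alpha$ if and only if $\nu\in\red$. Note that this last condition is unchanged when $\alpha$ is replaced by $-\alpha$.

Assume \eqref{E:zcond}, and take $k=1$ and $\lambda=0$. Then $s\lambda=\alpha^\vee$ and $e_{\alpha^\vee}\equiv\rho\equiv p_{\alpha^\vee}\equiv0\pmod\beta$. The factors of $[\red]_{\alpha^\vee}$ that are functions of $\nu$ are the $-\nu+m+\frac12$ with $-\nu+m\in\red$. One of them vanishes on the wall $\nu=\frac12$. Hence $-\nu\in\red$, and so $\nu\in\red$.

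Conversely, assume that $\nu\in\red$. Then $P$ contains $\nu$ or $-\nu$, and being $W$-stable it contains both. Only odd $k\geq 1$ need to be considered. If $\beta(\lambda)>0$, then $\nu(s\lambda)>k/2$. So $[-\nu]_{s\lambda}$ contains the factor with $j=(k-1)/2$, which is $\beta/2$. By \eqref{E:cP}, $\beta$ divides $p_{s\lambda}$, and \eqref{E:zcond} holds.
\end{proof}

\section{Simplicity of $V_{P,z}$}\label{S:simple}

The submodules of $V_{P,z}$ are ideals of $R$, and we study them through their zero sets in $\ft$.

\begin{defi}
A \emph{trap} in $P$ is a nonempty set of elements $\eta_1,\ldots,\eta_t$ of $P$ with the following two properties:
\begin{enumerate}[label=(\roman*)]
\item $\sum n_i\dot\eta_i=0$ for some positive real numbers $n_i$;
\item there is $x\in\ft$ with $\eta_i(x)\in\HH$ for all $i$.
\end{enumerate}
A trap is \emph{regular} if the span of the $\dot\eta_i$ contains no root.
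\end{defi}

\begin{thm}\label{T:simple}
If $P$ has no trap, then $V_{P,z}$ is simple. If $P$ has a regular trap, then $V_{P,z}$ is not simple.
\end{thm}

\begin{proof}
Suppose that there is no trap, and let $I\subsetneq R$ be a submodule. Its zero set $Y\subseteq\ft$ contains a point $x$. By Lemma~\ref{L:loc}(b), $[P]_\lambda u^\lambda(I)\subseteq SI$. Hence $x-\lambda\in Y$ whenever $[P]_\lambda(x)\ne0$.

The linear parts of those $\eta\in P$ with $\eta(x)\in\HH$ satisfy no nontrivial linear relation with nonnegative coefficients. By Gordan's theorem they are all positive on some nonempty open cone in $\Lambda\otimes\mathbb R$. For $\lambda\in\Lambda$ in this cone, \eqref{E:vanish} gives $[P]_\lambda(x)\ne0$. These $\lambda$ are Zariski dense, so $Y=\ft$ and $I=0$.

Now let $\eta_1,\ldots,\eta_t$ be a regular trap, and put
\[Y=\{x\in\ft\mid\eta_i(x)\in\HH\text{ for all }i\}.\]
The function $\sum n_i\eta_i$ is constant, so each $\eta_i$ takes finitely many values on $Y$. Thus $Y$ is a nonempty finite union of proper affine subspaces, and $I=\{f\in R\mid f|_Y=0\}$ is a nonzero proper ideal. By regularity, no component of $Y$ lies in a wall.

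Let $f\in I$ and $a=\sum f_\lambda r^\lambda\in A$. Then $a\cdot f$ is a linear combination of the functions $f_\lambda[P]_\lambda u^\lambda(f)$. By \eqref{E:vanish}, each $[P]_\lambda u^\lambda(f)$ vanishes on $Y$. The $f_\lambda$ have poles only along finitely many walls. So the polynomial $a\cdot f$ vanishes on a dense subset of $Y$, and $I$ is a submodule.
\end{proof}

If $G$ is a torus, every trap is regular, and the theorem is a complete criterion. For $G=\C^\times$ it agrees with the one in \cite{LN25}.

\section{Examples}\label{S:examples}

\subsection{Modules for tree quivers}

Consider a quiver with vertex set $I$ whose underlying graph is a tree. Let $G=\prod_{i\in I}\mathrm{GL}(v_i)$ with $v_i\ge1$, and let
\[N=\bigoplus_{i\to j}\Hom(\C^{v_i},\C^{v_j})\oplus\bigoplus_{i\in I}\Hom(\C^{w_i},\C^{v_i}).\]
Write $x_{i,a}$ for the standard coordinates on $\ft$. We choose the masses so that $\Xi$ consists of the functions $x_{j,b}-x_{i,a}$ for the arrows $i\to j$, and of the functions $x_{i,a}-m$ for $m$ in a multiset $\mathbf m_i$ of size $w_i$. For Dynkin quivers the algebras $A$ include the truncated shifted Yangians \cite[Appendix~B]{BFN19}.

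\begin{cor}\label{C:tree}
The $A$-modules which are free of rank $1$ over $R$ are classified by an orientation of the tree, a submultiset $\mathbf n_i\subseteq\mathbf m_i$ for each $i\in I$, and a point of $(\C^\times)^I$.

Such a module fails to be simple if and only if there are a path of length $\ell\ge0$ from $i$ to $j$ in the chosen orientation, and elements $m\in\mathbf m_i\setminus\mathbf n_i$ and $m'\in\mathbf n_j$, such that
\[m-m'-\ell/2\in\Z_{>0}.\]
\end{cor}

\begin{proof}
Here $\red=\Xi$ is disjoint from $-\Xi$, and $Z=(\C^\times)^I$. Each arrow and each element of each $\mathbf m_i$ contributes one $W$-orbit to $\Xi$, and a polarization is obtained by changing the signs of some of these orbits. For an arrow this amounts to reversing it. We let $\mathbf n_i$ consist of the masses for which $x_{i,a}-m$ is replaced by $m-x_{i,a}$. The classification follows from Theorem~\ref{T:main}.

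Form the directed graph whose vertices are $0$ and the $x_{i,a}$, with an edge $y\to y'$ for each element of $P$ with linear part $y'-y$. Every trap contains a trap whose edges form a simple directed cycle. An oriented tree has no closed directed path, so this cycle leaves $0$, follows a directed path of some length $\ell$ from $i$ to $j$, and returns to $0$. It involves at most one coordinate at each vertex of the tree, and so it is regular.

The $\ell+2$ functions on such a cycle have sum $m'-m$, and their values are subject to no other relation. They can therefore all take values in $\HH$ if and only if $m'-m+(\ell+2)/2\in\Z_{\le0}$. Now apply Theorem~\ref{T:simple}.
\end{proof}

\subsection{Modules for $\gl_n$}

Let $n\ge2$. Take the linear quiver with $v_i=i$ for $1\le i\le n-1$, with $w_{n-1}=n$ and with all other $w_i$ equal to zero. Then $A$ is the quotient of $U(\gl_n)$ by a central character, and $R$ is the image of the Gelfand--Tsetlin subalgebra \cite{WWY20,We19}. Up to an overall sign and shift, $\mathbf m=\mathbf m_{n-1}$ is the Harish-Chandra parameter of this central character. Corollary~\ref{C:tree} gives the following.

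\begin{cor}
Let $k_1,\ldots,k_t$ be the multiplicities of the distinct elements of $\mathbf m$. The $\gl_n$-modules with this central character which are free of rank $1$ over $R$ form exactly
\[2^{n-2}(k_1+1)\cdots(k_t+1)\]
families, each parametrized by $(\C^\times)^{n-1}$. For a regular central character there are $4^{n-1}$ families. The modules attached to $\mathbf n\subseteq\mathbf m$ are simple if and only if $m-m'\notin\Z_{>0}$ for all $m\in\mathbf m\setminus\mathbf n$ and $m'\in\mathbf n$.
\end{cor}

\subsection{The gauge group $\mathrm{SL}_2$}

Let $G=\mathrm{SL}_2$ and $N=(\C^2)^{\oplus n}$, with masses $m_1,\ldots,m_n$. With $\nu=\alpha/2$, the polarizations are the multisets $\{\pm\nu+\varepsilon_im_i\}$, where $\varepsilon_i=\pm1$. The group $Z$ has order $2$ if some $m_i$ is zero, and is trivial otherwise. In particular, if the $2n$ numbers $\pm m_i$ are distinct, there are exactly $2^n$ free modules of rank $1$.

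\subsection{Modules that do not come from a Lagrangian subrepresentation}

The Neumann boundary conditions of \cite{BDGH16} depend on a $G$-invariant Lagrangian splitting of $N\oplus N^*$. Let $G=\mathrm{GL}_2$ and $N=\operatorname{Sym}^2\C^2$, with mass $m$. The only invariant Lagrangian subspaces are $N$ and $N^*$. However, $\red$ consists of the three orbits
\[\{x_a+\tfrac m2+\tfrac14\}_{a=1,2},\qquad\{x_a+\tfrac m2-\tfrac14\}_{a=1,2},\qquad\{x_1+x_2+m\},\]
and their signs can be changed independently. So there are eight families of modules, each parametrized by $\C^\times$.

\section{Modules of higher rank}\label{S:higher}

We return to arbitrary $G$, $N$ and masses.

\subsection{Lattices in difference modules}

A \emph{lattice} in a difference module $E$ is a finitely generated reflexive $S$-submodule $L$ which spans $E$. It is the intersection of its localizations $L_D$, and finitely many of these may be replaced by arbitrary $S_D$-lattices. Two lattices agree at all but finitely many $D$. We have $(u^\lambda L)_D=u^\lambda(L_{D-\lambda})$.

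Call a prime divisor \emph{linear} if it is a level set of a primitive character. The next lemma is a form of the known fact that difference systems in several variables have essential singularities only along linear divisors; compare \cite{Sa90,LS91}.

\begin{lemma}\label{L:limit}
Let $L$ be a lattice and $D$ a prime divisor, with stabilizer $\Lambda_D\subseteq\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $D$ is not linear, then $(u^\lambda L)_D$ has a constant value $E_D$ for $\lambda$ outside finitely many cosets of $\Lambda_D$.
\item If $D$ is a level set of the primitive character $\nu$, then $(u^\lambda L)_D$ has a constant value $E_D^\nu$ for $\nu(\lambda)\ll0$.
\end{enumerate}
These limit lattices do not depend on $L$, and they are permuted by $\Wh$. For $D$ outside finitely many $\Lambda$-orbits, $(u^\lambda L)_D=L_D$ for all $\lambda$.
\end{lemma}

\begin{proof}
The divisor $D$ is stable under the complex span of $\Lambda_D$. Hence $\Lambda=\Lambda_D\oplus\Z^t$ with $t\ge1$, and $t=1$ exactly when $D$ is linear. Choose a basis $(\lambda_i)$ of $\Lambda$ adapted to this decomposition. Let $\Sigma$ be the finite set of divisors at which $L$ differs from some $u^{\pm\lambda_i}L$. Then
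\[(u^{\lambda\pm\lambda_i}L)_D=(u^\lambda L)_D\qquad\text{unless }D-\lambda\in\Sigma.\]
The exceptional $\lambda$ lie in $\Lambda_D\times C$ for a finite cube $C\subset\Z^t$. In the Cayley graph of $\Lambda$, the complement of this set is connected if $t\ge2$ and has two components if $t=1$. This proves (a) and (b).

The limits are independent of $L$ because two lattices agree almost everywhere, and equivariance follows. For the last assertion, use one fixed basis of $\Lambda$ and exclude the orbits that meet the corresponding set $\Sigma$.
\end{proof}

For a level set $D$ of $\nu$, write $\nu(D)$ for the real part of the value of $\nu$ on $D$. On a fixed orbit of linear divisors the lemma gives $L_D=E^\nu_D$ for $\nu(D)\gg0$. On any other orbit it gives $L_D=E_D$ for all but finitely many $D$.

\begin{lemma}\label{L:small}
There is a lattice $L$ with the following property. For every $x\in\ft$, the set of $\lambda\in\Lambda$ such that $L_x\subseteq(r^\lambda L)_x$ is Zariski dense in $\ft$. Here the subscript denotes localization at $x$.
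\end{lemma}

\begin{proof}
By Lemma~\ref{L:limit} there is a lattice $L'$ with $L'_D=E_D$ for all nonlinear $D$. Choose a finite union $\Omega$ of orbits of linear divisors such that, for $D\notin\Omega$ and all $\lambda$, we have $(u^\lambda L')_D=L'_D$ and $e_\lambda\in S_D^\times$. Let $\mathcal N$ be the finite set of primitive characters with a level set in $\Omega$. Choose $n>0$ so that
\begin{itemize}
\item $L'_D=E_D^\nu$ whenever $D\in\Omega$ is a level set of $\nu\in\mathcal N$ with $\nu(D)>n$;
\item $n>|\re\eta(0)|$ for all $\eta\in\red$.
\end{itemize}
Call $D\in\Omega$ \emph{central} if $|\nu(D)|\le n$. There are finitely many central divisors. Obtain $L$ from $L'$ by changing it at these divisors only, so that
\[L_D\subseteq\pi_D^{|\red|}\,(E_D^\nu\cap E_D^{-\nu})\qquad\text{for central }D.\]

Fix $x\in\ft$, with real part $y\in\Lambda\otimes\mathbb R$. Consider the $\lambda\in\Lambda$ such that
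\[|\nu(\lambda)|>2n\quad\text{and}\quad\nu(\lambda)\nu(y)\le0\qquad\text{for all }\nu\in\mathcal N.\]
They include all lattice points sufficiently deep inside a chamber of the arrangement $\{\ker\nu\}_{\nu\in\mathcal N}$ whose closure contains $-y$. So they are Zariski dense. Fix such a $\lambda$. Since $r^\lambda L$ is reflexive, it suffices to show that $L_D\subseteq e_\lambda(u^\lambda L)_D$ for every $D$ containing $x$. This is clear for $D\notin\Omega$.

If $D$ is central, then $D-\lambda$ is not, so $(u^\lambda L)_D$ is one of $E_D^{\pm\nu}$. Each $[\eta]_\lambda$ is squarefree, so $\ord_De_\lambda\le|\red|$. The inclusion follows from the choice of $L_D$.

If $D\in\Omega$ is not central, choose the sign of $\nu$ so that $\nu(y)=\nu(D)>n$. Then $\nu(\lambda)<0$ and $\nu(D-\lambda)>n$, so $(u^\lambda L)_D=E_D^\nu=L_D$. An element $\eta\in\red$ with $\dot\eta=-\nu$ has $[\eta]_\lambda=1$. An element with $\dot\eta=\nu$ has positive real part on $D$, so $[\eta]_\lambda$ does not vanish there. Thus $e_\lambda\in S_D^\times$, and the inclusion holds again.
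\end{proof}

\subsection{The simple torsion-free modules}

For the Weyl algebra and for $\fsl_2$ the next theorem is due to Block \cite{Bl81}. For a torus and $N=0$, compare \cite{LS91}.

\begin{thm}\label{T:block}
If $E$ is a simple difference module, then $E^W$ has a unique simple $A$-submodule $V(E)$. For each $d\ge1$, the map $E\mapsto V(E)$ is a bijection from isomorphism classes of simple difference modules of dimension $d$ to isomorphism classes of simple $A$-modules which are torsion-free of rank $d$.
\end{thm}

\begin{proof}
Let $L$ be as in Lemma~\ref{L:small}, and let $M$ be a nonzero submodule of $E^W$. Then $M$ spans $E$, so $fL\subseteq SM$ for some nonzero $f\in S$. Given $x\in\ft$, choose $\lambda$ with $L_x\subseteq(r^\lambda L)_x$ and $f(x-\lambda)\ne0$. By Lemma~\ref{L:loc}(b),
\[u^\lambda(f)\,r^\lambda L=r^\lambda(fL)\subseteq SM.\]
Since $u^\lambda(f)$ is a unit at $x$, we get $L_x\subseteq(SM)_x$. This holds for all $x$, so $L\subseteq SM$, and therefore $L\cap E^W\subseteq M$.

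The intersection $L\cap E^W$ is nonzero, because every vector of $E^W$ can be multiplied into $L$ by a nonzero element of $R$. So the intersection $V(E)$ of all nonzero submodules of $E^W$ is nonzero, and it is the unique simple submodule. The bijection now follows from Lemma~\ref{L:loc}(a).
\end{proof}

In rank $1$ the parameters can be listed, which extends the parametrization in \cite{GKM26} to all Coulomb branches. Let $\mathcal D$ be the group of finitely supported $W$-invariant functions $n\colon\X/\Z\to\Z$ with $n(-\eta)=-n(\eta)$.

\begin{cor}
The simple $A$-modules which are torsion-free of rank $1$ are parametrized by $\Hom(\Wh,\C^\times)\times\mathcal D$.
\end{cor}

\begin{proof}
The difference modules of dimension $1$ form a group under tensor product. For such a module $E$ and $\eta\in\X$, put $\nu=\dot\eta$ and $D=\{\eta=-\frac12\}$, and define $n_E(\eta)$ by
\[E_D^\nu=\pi_D^{\,n_E(\eta)}E_D^{-\nu}.\]
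By Lemma~\ref{L:limit}, $E\mapsto n_E$ is a homomorphism to $\mathcal D$.

The group $\mathcal D$ is free abelian. It is generated by the functions $1_O-1_{-O}$, where $O$ is the image in $\X/\Z$ of an orbit $W\eta$. By \eqref{E:gamma}, this function is $n_E$ for the module $E$ spanned by $\prod_{\eta'\in W\eta}\Gamma(\eta'+\frac12)$. So the homomorphism is a split surjection.

If $n_E=0$, the limit lattices form a $\Wh$-stable lattice, which is the only $\Lambda$-stable lattice in $E$. It is free of rank $1$, and $\Wh$ acts on a generator by a character. Hence the kernel is $\Hom(\Wh,\C^\times)$. Now apply Theorem~\ref{T:block}.
\end{proof}

The next proof uses the companion matrices of \cite{LN25}, together with their count of factors modulo $d$.

\begin{cor}
If $G$ is not semisimple, then $A$ has simple torsion-free modules of every rank $d\ge1$. This applies to every central quotient of $U(\gl_n)$ with $n\ge2$.
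\end{cor}

\begin{proof}
Choose a primitive $W$-invariant character $\nu$. Then $\Wh$ acts on $\C(\nu)$ through the infinite cyclic group generated by $\tau\colon\nu\mapsto\nu+1$. On the $\C(\nu)$-space with basis $v_1,\ldots,v_d$, define a semilinear action by
\[\tau v_i=v_{i+1}\quad(i<d),\qquad\tau v_d=\nu v_1.\]
Extending scalars to $K$ gives a difference module $E$. Let $u=u^\lambda$ with $\nu(\lambda)=-1$. Then $u^dv_i=(\nu+i-1)v_i$.

For $i\ne j$, an isomorphism $Kv_i\simeq Kv_j$ commuting with $u^d$ would give $f\in K^\times$ with
\[\frac{\nu+i-1}{\nu+j-1}=\frac{u^d(f)}{f}.\]
The sum of the orders along the hyperplanes $\nu+i-1\in d\Z$ is $1$ on the left and $0$ on the right, so there is no such $f$. Hence every $u^d$-stable subspace of $E$ is a sum of lines $Kv_i$. As $u$ permutes these lines cyclically, $E$ is simple.
\end{proof}

\subsection{Finite generation over $R$}

Let $D$ be a level set of the primitive character $\nu$. Among the $\eta\in\red$ with $\dot\eta=\nu$, let $n_\nu(D)$ count those whose value on $D$ lies in $\frac12+\Z$, and let $h_\nu(D)$ count those whose value lies in $\HH$. By \eqref{E:vanish},
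\begin{equation}\label{E:order}
\ord_De_\lambda=h_\nu(D)-h_\nu(D-\lambda)\qquad\text{if }\nu(\lambda)\le0.
\end{equation}
We call the masses \emph{non-resonant} if $n_\nu(H)=0$ whenever the level set $H$ is a wall. This holds for generic masses. It holds for all masses if no nonzero weight of $N$ is proportional to a root, as is the case for tree quivers and for $U(\gl_n)$.

\begin{thm}\label{T:finite}
Assume that the masses are non-resonant, and let $E$ be a simple difference module. Then $V(E)$ is finitely generated over $R$ if and only if the following conditions hold:
\begin{enumerate}[label=(\alph*)]
\item $\pi_D^{\,n_\nu(D)}E_D^\nu\subseteq E_D^{-\nu}$ for every primitive $\nu$ and every level set $D$ of $\nu$;
\item for every wall $H$, the reflection $s_H$ acts trivially on $E_H/\beta_HE_H$.
\end{enumerate}
Here $E_H$ is the common value of the two limit lattices at $H$, which agree by \textup{(a)}.
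\end{thm}

\begin{proof}
By non-resonance, every $e_\lambda$ is a unit along every wall. In $\Wh$ we have $s_Hu^\lambda=u^{s\lambda}s_\alpha$. Suppose that (a) holds, that $\beta(\lambda)>0$, and that $v\in E^W$ satisfies $u^\lambda v\in E_H$. Using $e_{s\lambda}\equiv\rho\,e_\lambda\pmod\beta$, we get
\begin{equation}\label{E:reflect}
\partial_{H,\lambda}v\in E_H\iff(s_H-1)u^\lambda v\in\beta E_H.
\end{equation}

Suppose that $M=V(E)$ is finitely generated, and let $L$ be the reflexive hull of $SM$. Then $r^\lambda L\subseteq L$ for all $\lambda$. Condition (a) is invariant under translation of $D$, so we may assume that $L_D=E_D^{-\nu}$ and $h_\nu(D)=n_\nu(D)$. For $\nu(\lambda)\ll0$, formula \eqref{E:order} gives $(r^\lambda L)_D=\pi_D^{\,n_\nu(D)}E_D^\nu$. This proves (a).

For a wall $H$, the inclusions $r^{\pm\lambda}L\subseteq L$ give $(u^\lambda L)_H=L_H$ for all $\lambda$. So $L_H=E_H$, and this lattice is spanned over $S_H$ by $u^\lambda M$ for any fixed $\lambda$. The reflection $s_H$ acts trivially on $S_H/\beta S_H$. Since $\partial_{H,\lambda}M\subseteq L$, condition (b) follows from \eqref{E:reflect}.

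Conversely, assume (a) and (b). Put $L_D=E_D$ for nonlinear $D$, and
\[L_D=\pi_D^{\,h_\nu(D)}E_D^\nu+\pi_D^{\,h_{-\nu}(D)}E_D^{-\nu}\]
for a level set $D$ of $\nu$. On each orbit of linear divisors, (a) shows that $L_D=E_D^\nu$ for $\nu(D)\gg0$. By Lemma~\ref{L:limit}, the family $(L_D)$ therefore agrees almost everywhere with any given lattice, and it defines a lattice $L$.

If $\nu(\lambda)\le0$, then $h_{-\nu}(D-\lambda)\ge h_{-\nu}(D)$. Together with \eqref{E:order}, this gives $(r^\lambda L)_D\subseteq L_D$. The sign of $\nu$ is at our disposal, so $r^\lambda L\subseteq L$ for all $\lambda$.

Let $M=L\cap E^W$. We have $L_H=E_H$ on walls, so (b) and \eqref{E:reflect} give $\partial_{H,\lambda}M\subseteq L_H$. By Proposition~\ref{P:local}, $BM\subseteq L$, and hence $AM\subseteq M$. The module $M$ is nonzero and finitely generated over $R$. It contains $V(E)$, which is therefore finitely generated as well.
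\end{proof}

\end{document}
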